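\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Anc}{Anc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Counting normal networks with any number of reticulation vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of normal networks with $\ell$ leaves and $k$ reticulation vertices has so far been known asymptotically only for $k=o(\sqrt\ell)$. We determine its logarithm for all $k$, precisely enough to separate normal from tree-child networks. A random tree-child network is normal with probability $\exp(-(\pi^2/2+o(1))M/\log^2M)$, where $M$ is an explicit quantity of order $k^2/\ell$. It follows that the number of all normal networks with $\ell$ leaves is $(12/e^2)^\ell\ell^{2\ell}\exp(-(\pi^2/2+o(1))\ell/\log^2\ell)$. This answers questions of McDiarmid, Semple and Welsh and of Fuchs, Yu and Zhang.
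\end{abstract}
\maketitle

\section{Introduction and Results}

The subject of this paper is the enumeration of normal networks without any restriction on their number of reticulation vertices. We first fix the terminology and review what is known.

A \emph{phylogenetic network} is a directed acyclic graph with one root, of out-degree $2$, whose other vertices are \emph{tree vertices} (in-degree $1$, out-degree $2$), \emph{reticulation vertices} (in-degree $2$, out-degree $1$) and \emph{leaves} (in-degree $1$, out-degree $0$). It is \emph{tree-child} \cite{CRV} if every non-leaf vertex has a child which is not a reticulation vertex. It is \emph{normal} \cite{Wi} if, in addition, the two parents of each reticulation vertex are incomparable, that is, neither is an ancestor of the other.

As in \cite{FGM}, let $\tilde T_{k,\ell}$ and $\tilde N_{k,\ell}$ be the numbers of leaf-labeled tree-child and normal networks with $k$ reticulation vertices and $\ell$ leaves. For $\ell\ge2$, normal networks exist exactly when $k\le\ell-2$. Let $\tilde T_\ell$ and $\tilde N_\ell$ be the sums over $k$, and let $N_n$ count vertex-labeled normal networks with $n$ vertices.

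For fixed $k$, Fuchs, Gittenberger and Mansouri \cite{FGM,FGM2} proved
\begin{equation}\label{old}
\tilde N_{k,\ell}\sim\tilde T_{k,\ell}\sim\frac{2^{k-1}\sqrt2}{k!}\Big(\frac2e\Big)^\ell\ell^{\ell+2k-1},
\end{equation}
with the constant identified for general $k$ in \cite{FHY}. The formula was extended to $k=o(\ell^{1/3})$ by Fuchs, Steel and Zhang \cite{FSZ}, and to $k=o(\ell^{1/2})$ by Yu and Zhang \cite{YZ}. The latter range is optimal for \eqref{old}.

For the totals, McDiarmid, Semple and Welsh \cite{MSW} showed that $\tilde N_\ell$ and $\tilde T_\ell$ are both $\ell^{2\ell}e^{O(\ell)}$ and that $\tilde N_\ell=o(\tilde T_\ell)$. They asked for the exponential growth rates. Fuchs, Yu and Zhang \cite{FYZ} obtained
\[
\tilde T_\ell=\Theta\big(\ell^{-2/3}e^{a_1(3\ell)^{1/3}}(12/e^2)^\ell\ell^{2\ell}\big),
\]
where $a_1$ is the largest zero of the Airy function. They repeated the question for normal networks and asked whether a stretched exponential appears there as well. Tree-child networks are now known to satisfy an exact recurrence \cite{Lin}, and $\tilde T_\ell$ has a full asymptotic expansion \cite{MS,PV}. For normal networks, to our knowledge, neither the growth rate nor the range beyond $k=o(\sqrt\ell)$ has been settled.

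To state our results, put
\[
G_{k,\ell}=\frac{(2\ell+k-2)!}{2^{\ell-1}k!\,(\ell-k-1)!}\ \min_{0\le\tau\le1}\Big(1+\frac{\tau^2}3\Big)^{\ell}\Big(1-\frac\tau3\Big)^{k},
\qquad
M=\frac{3\ell-k-\sqrt{3(\ell-k)(3\ell+k)}}2 .
\]
We have $k^2/(3\ell)\le M\le k^2/\ell$. Moreover, $M\sim k^2/(3\ell)$ if $k=o(\ell)$, and $M\sim\ell$ if $k\sim\ell$.

\begin{theo}\label{main}
Uniformly for $0\le k\le\ell-2$, as $M\to\infty$,
\[
\tilde N_{k,\ell}=G_{k,\ell}\exp\Big(-\Big(\frac{\pi^2}2+o(1)\Big)\frac M{\log^2M}\Big),\qquad
\tilde T_{k,\ell}=G_{k,\ell}\exp\Big(o\Big(\frac M{\log^2M}\Big)\Big).
\]
If $M$ is bounded, then both numbers are $\Theta(G_{k,\ell})$.
\end{theo}

\begin{cor}
For $k\le\ell-2$, a uniformly random tree-child network with $\ell$ leaves and $k$ reticulation vertices is normal with probability bounded away from zero if $k=O(\sqrt\ell)$. If $k/\sqrt\ell\to\infty$, this probability is $\exp(-(\pi^2/2+o(1))M/\log^2M)$.
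\end{cor}

\begin{theo}\label{total}
As $\ell\to\infty$, and as $n\to\infty$ through odd values,
\begin{align*}
\tilde N_\ell&=\Big(\frac{12}{e^2}\Big)^\ell\ell^{2\ell}\exp\Big(-\Big(\frac{\pi^2}2+o(1)\Big)\frac\ell{\log^2\ell}\Big),\\
N_n&=\Big(\frac3{e^5}\Big)^{n/4}n^{5n/4}\exp\Big(-\Big(\frac{\pi^2}8+o(1)\Big)\frac n{\log^2n}\Big).
\end{align*}
\end{theo}

So the two classes have the same growth rate, but the correction for normal networks decays faster than any stretched exponential.

\begin{rem}
The idea behind the logarithm is as follows. A reticulation vertex merges two sets of ancestors. In a normal network most of these sets have to be small. Then they hardly overlap, so their sizes add up, and there is room for only about $\log M$ doublings. The constant $\pi^2/2$ comes from the cheapest way of slowing down this growth.
\end{rem}

Section~\ref{dec} describes a random process which builds networks from trees. We use it for the upper bounds in Section~\ref{up} and for the lower bounds in Section~\ref{low}. Theorem~\ref{total} is deduced in Section~\ref{all}, and Section~\ref{con} lists what remains open.

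\section{Decomposing Phylogenetic Networks}\label{dec}

Unless stated otherwise, $M\to\infty$. We write $L=\log M$, $\eta=L^{-4}$ and $v=\pi^2/6$. Note that $M\le k$, and that $M\asymp\ell$ if $k>\ell/2$.

\subsection{Parameters}
For $u>0$ let
\[
f(t)=\sqrt{1+2ut},\quad g=\frac1f,\quad\sigma=f(1),\quad\omega=\frac{u^2}{f^3}=-ug',\quad I(u)=\int_0^1f=\frac{\sigma^3-1}{3u},
\]
and $I_S=\int_0^Sf=S\,I(uS)$. The function $\omega$ is decreasing, and
\begin{equation}\label{om}
\omega(yt)\le y^{-3/2}\omega(t)\qquad(0<y\le1).
\end{equation}
The function
\[
\alpha(u)=\frac{2uI'(u)}{I(u)}=\frac1{I(u)}\int_0^1(f-g)=1-\frac3{\sigma^2+\sigma+1}
\]
increases from $0$ to $1$. Hence $I(u)^{2\ell}u^{-k}$ is minimal when $\alpha(u)=k/\ell$. For this $u$, the minimum in $G_{k,\ell}$ is attained at $\tau=(\sigma-1)/(\sigma+1)=O(k/\ell)$, and substitution gives
\begin{equation}\label{Gu}
\Big(1+\frac{\tau^2}3\Big)^{\ell}\Big(1-\frac\tau3\Big)^{k}=\frac{k^k(\ell-k)^{\ell-k}}{\ell^\ell}I(u)^{2\ell}u^{-k},\qquad M=\frac{\ell(\sigma-1)^2}{\sigma^2+\sigma+1}.
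\end{equation}
We call a pair $(u,\zeta)$ \emph{tuned} if $\alpha(u)\sim k/\ell$ and $\zeta I(u)\sim2\ell$. For a tuned pair,
\begin{equation}\label{tuned}
\begin{gathered}
\zeta\sigma\asymp\ell,\qquad \frac u{\sigma^2}\asymp\frac k\ell,\qquad\kappa:=\frac{\zeta u}\sigma\asymp k,\qquad\zeta\omega(1)\asymp\frac{\zeta(\sigma-1)^2}\sigma\asymp M,\\
\zeta\Big(\int_0^1\omega^{1/3}\Big)^3=\frac{\zeta(\sigma-1)^3}u\sim6M.
\end{gathered}
\end{equation}
We always put $z=\zeta^2/2$.

\subsection{Growing a network}
Attach an edge above the root. Deleting the edges which enter reticulation vertices splits a tree-child network into $k+1$ trees, its \emph{components}; see \cite{CZ}. Give each of the $2\ell+k-1$ remaining edges a positive length. We call the result a \emph{metric network}. Equivalently, it is a forest of binary trees with edge lengths, together with two parent points for each tree other than the root component.

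Integrals $\int dx$ run over the points of the forest, and $|\cdot|$ denotes length. Let $S$ be the total length and $\Anc(x)$ the set of points from which $x$ can be reached. The unordered comparable pairs of points have measure
\[
W=\int|\Anc(x)|\,dx .
\]
The \emph{volume} of a set of metric networks is the Lebesgue measure of the lengths, summed over the leaf-labeled networks and divided by $\ell!$. A pair of points is \emph{allowed} if it is incomparable. When we count tree-child networks, all pairs are allowed.

The following process is a variant of Boltzmann sampling \cite{DFLS} in which the parameter may depend on the past. Fix $u,\zeta>0$ and $\beta\ge0$. Each growing lineage carries a parameter $\gamma\in(0,1]$. Per unit length, it
\begin{itemize}
\item splits at rate $\zeta\gamma/2$,
\item ends in a leaf at rate $\zeta/(2\gamma)$,
\item receives a \emph{mark} at rate $\beta\gamma^+/\gamma$, upon which its parameter changes to $\gamma^+$.
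\end{itemize}
Round $0$ grows the root component. Each later round \emph{exposes} a set of unordered allowed pairs $\{x,y\}$ of existing points, none of them exposed before. A Poisson process of intensity $\zeta u\gamma(x,y)$ selects some of these pairs. Each selected pair becomes the parents of a new component, which is grown with initial parameter $\gamma(x,y)$. The exposed sets and the parameters are measurable functions of the earlier rounds and of the marks above the point concerned. The process stops when all allowed pairs have been exposed. The leaves are then labeled at random.

\begin{lemma}\label{dens}
With respect to volume and the law of a Poisson set of marks of rate $\beta$, a finite outcome with $k$ reticulation vertices and $\ell$ leaves has density $z^\ell u^ke^{-H}/(\zeta\gamma_{\rm root})$, where $\gamma_{\rm root}$ is the initial parameter and
\[
H=\frac\zeta2\int\Big(\gamma+\frac1\gamma\Big)dx+\frac{\zeta u}2\iint_{\rm allowed}\gamma(x,y)\,dx\,dy-\beta\int\Big(1-\frac{\gamma^+}\gamma\Big)dx .
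\]
\end{lemma}
\begin{proof}
The marked network determines the round of each component, so it arises in only one way. The total rate of all events is $H+\beta S$. Put $T=\zeta\gamma$. A split contributes the factor $T\cdot T/T$, since its two lineages are interchangeable. A leaf contributes $z/T$, a mark $\beta T^+/T$, and a reticulation vertex $uT$. Thus each segment except the first has its $T$ in a numerator when it starts, and each has it in a denominator when it ends. With $m$ marks, the product is $z^\ell u^k\beta^m/(\zeta\gamma_{\rm root})$. The Poisson law has density $\beta^me^{-\beta S}$.
\end{proof}

Without marks, a component is a linear birth--death tree, and we use the standard facts about it. Put $\theta=\frac\zeta2(\gamma^{-1}+\gamma)$ and $r=\frac\zeta2(\gamma^{-1}-\gamma)$. Its length $w$ satisfies
\begin{equation}\label{bd}
\E e^{-sw}=\frac{\theta+s-\sqrt{(\theta+s)^2-\zeta^2}}{\zeta\gamma},\qquad\E w=\frac1r,\qquad\E w^2=\frac\zeta{\gamma r^3}.
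\end{equation}
The density of $w$ is
\begin{equation}\label{bessel}
\frac{e^{-\theta w}}{\gamma w}\sum_{i\ge1}\frac{(\zeta w/2)^{2i-1}}{i!\,(i-1)!}\asymp\frac{e^{(\zeta-\theta)w}}{\gamma\sqrt{\zeta w^3}}\qquad(\zeta w\ge1).
\end{equation}
A lineage has descendants at distance $h$ with probability at most $2\gamma/(\zeta h)$, by comparison with the critical tree having the same death rate.

\subsection{Changing $k$ and $\ell$}
The process yields averages over $k$ and $\ell$. The next two lemmas turn these into statements about a single pair. Let $X_{k,\ell}$ be $\tilde N_{k,\ell}$ or $\tilde T_{k,\ell}$, and put
\[
p(k,\ell)=\frac{X_{k,\ell}}{G_{k,\ell}},\qquad c_{k,\ell}(S)=z^\ell u^k\frac{G_{k,\ell}\,S^{2\ell+k-2}}{\ell!\,(2\ell+k-2)!}\,e^{-\zeta I_S}.
\]
Then the metric networks of the class with total length in $dS$, weighted by $z^\ell u^ke^{-\zeta I_S}$, have volume $p(k,\ell)c_{k,\ell}(S)\,dS$.

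Let $\U$ be the set of pairs $(k',\ell')$ with $k'\le\ell'-2$, $|k'/k-1|\le5\eta$ and $|\ell'/\ell-1|\le5\eta$. Let $\U^+$ be its subset where $k'\le k$ and $\ell'\ge\ell$. Let $\U^-$ be its subset where $\ell'\le\ell$ and either $k'\ge k$ or $k'=\ell'-2$.

\begin{lemma}\label{mass}
{\rm(a)} If $(u,\zeta)$ is tuned and $S\sim1$, then $\sum_\U c_{k',\ell'}(S)\le M^{O(1)}\sqrt\ell$.

{\rm(b)} There is a tuned pair with $\sigma=O(\sqrt\ell)$ for which $\sum_{\U^+}\int_{1-1/M}^1c_{k',\ell'}(S)\,dS\ge M^{-O(1)}\sqrt\ell$.
\end{lemma}
\begin{proof}
With $\lambda=\zeta I_S/2$, equation \eqref{Gu} gives
\[
c_{k,\ell}(S)=\frac{2(\ell-k)}{S^2}\Big(\frac{\lambda^\ell e^{-\lambda}}{\ell!}\Big)^2\cdot\binom\ell k\frac{k^k(\ell-k)^{\ell-k}}{\ell^\ell}\cdot\frac{\min_yI(y)^{2\ell}y^{-k}}{I(uS)^{2\ell}(uS)^{-k}}.
\]
Suppose $k>\ell/2$. Then (a) holds because every term is $O(\ell)$. For (b), take $\alpha(u)=k/\ell$ and $\zeta I(u)=2\ell$. The term $(k,\ell)$ is at least $\ell^{-O(1)}$ for $1-\ell^{-2}\le S\le1$.

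Suppose $k\le\ell/2$. For bounded $y$, the second derivative of $\log I(y)$ with respect to $\log y$ is of order $y$. So on $\U$ the last two factors multiply to
\[
\Theta(k^{-1/2})\exp\big(-\Theta((k'-\ell'\alpha(uS))^2/k)\big).
\]
Summing over $k'$ and then over $\ell'$ proves (a). For (b), take $\alpha(u)=(1-2\eta)k/\ell$ and $\zeta I(u)=2(1+\eta)\ell$. The pairs with $|\ell'-\lambda|\le\sqrt\ell$ and $|k'-\ell'\alpha(uS)|\le\sqrt k$ lie in $\U^+$, and each contributes $\Theta(k^{-1/2})$.
\end{proof}

Insertions of leaves and edges like the following are common in this area; see \cite{Zh,FYZ,YZ}.

\begin{lemma}\label{reg}
We have $p(k',\ell')\ge p(k,\ell)e^{-O(M/L^3)}$ on $\U^+$, and $p(k,\ell)\ge p(k',\ell')e^{-O(M/L^3)}$ on $\U^-$.
\end{lemma}
\begin{proof}
We first show that, for $\ell\ge2$,
\begin{equation}\label{moves}
X_{k,\ell+1}\ge(2\ell+4k-1)X_{k,\ell},\qquad 2kX_{k,\ell}\le(2\ell+3k)^2X_{k-1,\ell},\qquad X_{k+1,\ell+1}\ge X_{k,\ell}.
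\end{equation}
The leaf $\ell+1$ can be attached to any of the $2\ell+3k-1$ edges. Alternatively, choose one of the $2k$ edges $(x,y)$ entering a reticulation vertex $y$. Move the child of $y$ to a new vertex subdividing the edge above $x$, and put the leaf $\ell+1$ below $y$. Both operations preserve the tree-child property and make no two parents of a reticulation vertex comparable. The second produces each network at most twice. The two kinds of results differ in the type of the parent of $\ell+1$. This proves the first inequality.

For the second, delete an edge entering a reticulation vertex and suppress its ends. This preserves both classes and is undone by choosing two edges. For the third, subdivide the edges above the leaves $1$ and $2$ and join the new vertices to a new reticulation vertex with child $\ell+1$.

For $1\le k\le3\ell/4$, the definition of $G$ and $\tau=O(k/\ell)$ give
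\[
\frac{G_{k,\ell}}{G_{k-1,\ell}}=\frac{2\ell^2}ke^{O(k/\ell)},\qquad\frac{G_{k,\ell+1}}{G_{k,\ell}}=(2\ell+4k)e^{O(k^2/\ell^2+1/\ell)}.
\]
Therefore
\begin{equation}\label{steps}
p(k-1,\ell)\ge e^{-O(k/\ell)}p(k,\ell),\qquad p(k,\ell+1)\ge e^{-O(k^2/\ell^2+1/\ell)}p(k,\ell).
\end{equation}
If $k\le\ell/2$, we need $O(\eta k)$ steps of the first kind and $O(\eta\ell)$ of the second, and lose $e^{O(\eta M)}$. If $k>\ell/2$, each move in \eqref{moves} loses at most $\ell^{O(1)}$, and $O(\eta\ell)$ moves suffice. When $k'=\ell'-2$, we use the third move to reach $(\ell-2,\ell)$ first.
\end{proof}

\section{Counting Networks: Upper Bounds}\label{up}

Let $(u,\zeta)$ be as in Lemma~\ref{mass}(b), and put
\[
\delta=L^{-7/4},\qquad\Lambda=\log L,\qquad J=\lceil L/\Lambda\rceil+3,\qquad D=\lceil L^4\rceil .
\]
We take $\beta=\delta\kappa/2$ for normal networks and $\beta=0$ for tree-child networks. Every round exposes all remaining allowed pairs.

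Let $a(x)$ be the number of marks in $\Anc(x)$, and $a(x,y)$ the number in $\Anc(x)\cup\Anc(y)$. Let $s_d$ be the length of the set of points with $a=0$ grown before round $d$. A lineage in round $d$ has parameter $g(s_d)$ if $a=0$, and $\Gamma(a)$ otherwise. Here $\Gamma$ is a \emph{rule}: a nonincreasing function with values in $\{\sigma^{-i/D}:0\le i\le D\}$ which equals $1/\sigma$ for $a\ge e^{J\Lambda}$. There are $e^{O(L^5)}$ rules. For each rule, every marked metric network of the class is a possible outcome, and $\gamma_{\rm root}=1$.

\subsection{Two lemmas}

\begin{lemma}\label{surv}
For every rule, $\zeta\,\Prob(S>1/M)\le M^{O(1)}\sqrt\ell$.
\end{lemma}
\begin{proof}
This is trivial for $k>\ell/2$, so let $k\le\ell/2$. Put $\psi(w)=1-e^{-Mw}$, which is subadditive. Every component is dominated by one with $\gamma=1$, so its length satisfies $\E\psi(w)\le\sqrt{2M/\zeta}$ by \eqref{bd}.

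Let $w_d$ be the length grown in round $d$. If the total length after round $d$ is at most $1/M$, the conditional mean of $\psi(w_{d+1})$ is at most
\[
\zeta u\frac{w_d}M\sqrt{2M/\zeta}=O(\psi(w_d)/M)\le\psi(w_d)/2 .
\]
Sum $\psi(w_d)$ until the total length first exceeds $1/M$. This sum has mean at most $2\sqrt{2M/\zeta}$, and it is at least $1-1/e$ if $S>1/M$.
\end{proof}

The next lemma is the source of the constant in Theorem~\ref{main}. From now on, $E$ is a standard exponential random variable.

\begin{lemma}\label{var}
Let $\mu$ be a measure of mass $m$ on an interval $[a_0,e^\Lambda a_0]$, $a_0>0$, and let $R_a=\int e^{-Eb/a}\mu(db)$. Then, uniformly as $\Lambda\to\infty$,
\[
\int\Var(R_a)\,\mu(da)\ge(v-o(1))\,m^3/\Lambda^2 .
\]
\end{lemma}
\begin{proof}
We have $\Var(\log E)=v$ and $\Cov(e^{-cE},-\log E)=\log(1+c)/(1+c)$. Hence
\[
Q:=\int\Cov(R_a,-\log E)\,\mu(da)=\langle\mu,\mu\rangle,
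\]
where $\langle\cdot,\cdot\rangle$ is the bilinear form with kernel
\[
\chi(a,b)=\frac{(a+b)\log(a+b)-a\log a-b\log b}{2(a+b)}=\frac1{2(a+b)}\int_0^\infty(1-e^{-sa})(1-e^{-sb})\frac{ds}{s^2}.
\]
As a product of positive semidefinite kernels, $\chi$ is positive semidefinite. It is positive, depends only on $b/a$, and satisfies
\[
\int_0^\infty\chi(a,b)\frac{db}b=\int_0^\infty\frac{\log(1+c)}{c(1+c)}\,dc=v.
\]
Let $\nu=db/b$ on $[e^{-\sqrt\Lambda}a_0,e^{\Lambda+\sqrt\Lambda}a_0]$. Then $\langle\mu,\nu\rangle\ge(v-o(1))m$ and $\langle\nu,\nu\rangle\le v(\Lambda+2\sqrt\Lambda)$. By the Cauchy--Schwarz inequality, $Q\ge(v-o(1))m^2/\Lambda$. A second application gives $Q^2\le vm\int\Var(R_a)\mu(da)$.
\end{proof}

\subsection{Choosing a rule}

\begin{prop}\label{rule}
Let $1-1/M\le S\le1$. Every tree-child metric network satisfies $H\le\zeta I_S$. Uniformly for normal metric networks,
\[
\sum_\Gamma\E e^{-H}\ge\exp\Big(-\zeta I_S+\Big(\frac{\pi^2}2-o(1)\Big)\frac M{L^2}\Big),
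\]
where the mean is over a Poisson set of marks of rate $\beta$.
\end{prop}
\begin{proof}
We start with a normal network.

\emph{Step 1: marks.} Call a point \emph{popular} if its descendants have length more than $\delta$. The popular points have length at most $W/\delta$. So with probability at least $e^{-\kappa W/2}$ no mark is popular. Conditionally on this, $\int a(x)\,dx\le\kappa W$ with probability at least $1/2$, by Markov's inequality. Fix marks with both properties. If $a^\cap(x,y)$ counts the marks in $\Anc(x)\cap\Anc(y)$, then
\begin{equation}\label{overlap}
\int a^\cap(x,y)\,dy\le\delta a(x).
\end{equation}

\emph{Step 2: ranks.} Divide the points into blocks
\[
V_0=\{a=0\},\qquad V_j=\{e^{(j-1)\Lambda}\le a<e^{j\Lambda}\}\quad(1\le j\le J),\qquad V_\infty=\{a\ge e^{J\Lambda}\}.
\]
Put $\mu_j=|V_j|$ and $t_j=\mu_0+\dots+\mu_j$. Since $e^{J\Lambda}\ge ML^3$, we have $\mu_\infty\le\kappa W/(ML^3)$. For $1\le j\le J$ let
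\[
\phi_j(s)=t_{j-1}+\int_{V_j}e^{-sa(x)}dx .
\]
Give each point, and each pair of points, a random \emph{rank} $R$ according to its value of $a$:
\[
R=s_d\ \text{ in block }0,\qquad R=\phi_j(E/a)\ \text{ in block }j,\qquad R=1\ \text{ in block }\infty .
\]
Here $d$ is the round of the point. For a pair, comparable or not, it is the round following that of its later point. The variable $E/a$ is distributed as the least of $a$ independent exponential labels. Cohen \cite{Co} used such minima to estimate the sizes of reachability sets.

Set $\gamma=\E g(R)$. For $a\ge1$ this is a nonincreasing function of $a$ with values in $[1/\sigma,1]$. We estimate $H$ for this $\gamma$ and round it to a rule in Step 5.

\emph{Step 3: points.} Let $1\le j\le J$. The rank of a uniform point of $V_j$ is uniform on $[t_{j-1},t_j]$, because $\int_{V_j}\Prob(R\le\phi_j(s))\,dx=\phi_j(s)-t_{j-1}$. For a fixed point of $V_j$,
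\[
\E f(R)-\frac1\gamma=\E\frac{(f(R)-1/\gamma)^2}{f(R)}\ge\frac{f'(t_j)^2}{f(t_j)}\Var R=\omega(t_j)\Var R .
\]
On $V_0$ we use that $f+g$ is increasing, and on $V_\infty$ that $f+g\ge2$. With Lemma~\ref{var} we obtain
\begin{equation}\label{pts}
\int\Big(\gamma+\frac1\gamma\Big)dx\le\int_0^S(f+g)-\frac{v-o(1)}{\Lambda^2}\sum_{j=1}^J\omega(t_j)\mu_j^3+\frac{(\sigma-1)^2}\sigma\mu_\infty .
\end{equation}
Moreover, $\gamma^+\le\gamma$ everywhere and $\gamma^+\le g(t_0)$ on $V_0$. Since $f$ is concave,
\begin{equation}\label{mks}
\int\Big(1-\frac{\gamma^+}\gamma\Big)dx\ge\int_0^{t_0}\Big(1-\frac{f(t)}{f(t_0)}\Big)dt\ge\frac{u\mu_0^2}{2\sigma^2}.
\end{equation}

\emph{Step 4: pairs.} Let $F(t)=\iint\Prob(R(x,y)\le t)\,dx\,dy$, taken over all ordered pairs. For $t<t_0$ we have $F(t)\le t^2$, since a pair of rank at most $s_d$ consists of points of $V_0$ grown before round $d$. For $t_J\le t<1$ we have $F(t)\le t_J^2$.

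Now let $t=\phi_j(s)=t_{j-1}+y\mu_j$. Only pairs with both points in blocks $0,\dots,j$ contribute. If $x\in V_j$, the pair $(x,x')$ contributes at most $e^{-sa(x,x')}\le e^{-sa(x)}$. If also $x'\in V_j$, we use
\[
e^{-sa(x,x')}\le e^{-sa(x)-sa(x')}+s\,a^\cap(x,x')\,e^{-sa(x)}.
\]
By \eqref{overlap} and Jensen's inequality,
\[
F(t)\le t^2+\delta\int_{V_j}sa(x)e^{-sa(x)}dx\le t^2+\delta\mu_j\,y\log(1/y).
\]
We have $u\iint\gamma=ug(1)S^2+\int_0^1\omega F$. Since $t\ge yt_j$, inequality \eqref{om} and $\int_0^1y^{-1/2}\log(1/y)\,dy=4$ give
\begin{equation}\label{prs}
u\iint\gamma(x,y)\,dx\,dy\le\int_0^S2ut\,g(t)\,dt+4\delta\sum_{j=1}^J\omega(t_j)\mu_j^2 .
\end{equation}
The comparable pairs are omitted in $H$. As $\gamma\ge1/\sigma$, this lowers $H$ by at least $\kappa W$.

\emph{Step 5: error terms.} In the last sum of \eqref{prs}, the terms with $\mu_j>\delta\Lambda^3$ are absorbed by the $o(1)$ in \eqref{pts}. By \eqref{om}, the others add up to at most
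\[
4\delta(\delta\Lambda^3)^{1/4}\omega(1)\sum_j\mu_jt_j^{-3/4}\le16\,\delta^{5/4}\Lambda^{3/4}\omega(1)=o(\omega(1)/L^2).
\]
Rounding $\gamma$ to a rule changes $\log\gamma$ by at most $(\log\sigma)/D$. The derivative of $\frac\zeta2(\gamma+1/\gamma)$ with respect to $\log\gamma$ is at most $\kappa$ in absolute value, and the other two terms of $H$ are $O(\kappa)$. So $H$ changes by $O(\kappa(\log\sigma)/D)=O(M/L^3)$. Here $\kappa\log\sigma=O(ML)$ because $\log\sigma=O(k/\ell)$ for $k\le\ell/2$ and $\log\sigma=O(L)$ otherwise.

Finally, $f+g+2utg=2f$. Combining \eqref{tuned} and \eqref{pts}--\eqref{prs}, we find a rule and an absolute constant $c>0$ with
\begin{equation}\label{profit}
\zeta I_S-H-\frac{\kappa W}2\ge\frac{\kappa W}3+c\delta M\mu_0^2+\frac{(v-o(1))\zeta}{2\Lambda^2}\sum_{j=1}^J\omega(t_j)\mu_j^3-o\Big(\frac M{L^2}\Big).
\end{equation}

\emph{Step 6: conclusion.} The right side of \eqref{profit} is of larger order than $M/L^2$ if $\kappa W\ge M/L$, or $\mu_0\ge L^{-1/10}$, or $\mu_j\ge L^{-1/2}$ for some $1\le j\le J$. Otherwise $t_0\to0$, $t_J\to1$ and all blocks are short. Since $\omega(1)\le\omega(t)\le\omega(1)t^{-3/2}$, it follows that $\sum_j\omega(t_j)^{1/3}\mu_j\sim\int_0^1\omega^{1/3}$. By H\"older's inequality and \eqref{tuned}, the right side of \eqref{profit} is then at least
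\[
\frac{(v-o(1))\zeta}{2\Lambda^2J^2}\Big(\int_0^1\omega^{1/3}\Big)^3-o\Big(\frac M{L^2}\Big)=\Big(\frac{\pi^2}2-o(1)\Big)\frac M{L^2}.
\]
The marks of Step 1 have probability at least $\frac12e^{-\kappa W/2}$, so the claim for normal networks follows.

For tree-child networks there are no marks and all points lie in $V_0$. Then \eqref{pts} and \eqref{prs} give $H\le\zeta I_S$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main} for $M\to\infty$]
Integrate the density in Lemma~\ref{dens} over the outcomes with $1-1/M\le S\le1$, and sum over the rules. For normal networks, Proposition~\ref{rule} and Lemma~\ref{surv} give
\[
e^{(\pi^2/2-o(1))M/L^2}\sum_{\U^+}p(k',\ell')\int_{1-1/M}^1c_{k',\ell'}(S)\,dS\le e^{O(L^5)}\sqrt\ell .
\]
For tree-child networks the same holds without the first factor. Now apply Lemma~\ref{reg} and Lemma~\ref{mass}(b).
\end{proof}

\section{Counting Networks: Lower Bounds}\label{low}

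We now build networks in layers, arranged so that the number of paths leading to a point grows slowly. There are no marks, and the letters $J$ and $t_j$ get a new meaning.

Fix a small $\eps>0$. Put $K=(1-\eps)L$ for normal networks and $K=L/\eps$ for tree-child networks. Implied constants may depend on $\eps$, except in $O$-terms which contain $\eps$ explicitly.

\subsection{The layers}
For $u>0$ define $\xi=L^{-6}$ and
\[
B(t)=\exp\Big(K\frac{f(t)-1}{\sigma-1}\Big),\qquad\rho=\frac B{B'}=\frac{2f}{K(\sigma+1)},\qquad q(t)=v\rho(t)^2+2\eta t+L^{-5}.
\]
The function $q$ is linear, with slope $q'=O(L^{-2})$ and $q(1)\asymp L^{-2}$. Let $t_0$ be the positive root of $t^2=q(t)+\xi^2/3$. Then
\begin{equation}\label{t0}
t_0\ge q',\qquad 1/t_0=O(L^2),\qquad t_0=O\big(L^{-2}+(L\sigma)^{-1}\big).
\end{equation}
Put $J=\lceil1/\eta\rceil$ and $J^*=J+\lceil4\eps^{-1}\log L\rceil$. Divide $[0,1]$ into intervals $[t_{j-1},t_j]$, $0\le j\le J^*$, with $t_{-1}=0$, lengths $w_j$ and midpoints $\bar t_j$, as follows:
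\[
w_0=t_0,\qquad w_1=\dots=w_J,\qquad w_{J+i}=\tfrac12q(1)(1-\eps)^i\quad(i\ge1).
\]
Thus $w_1\le\eta$, $1-t_J=O(L^{-2})$ and $w_{J^*}=O(\xi)$. Put $q_j=q(t_j)$ for $0\le j\le J$ and $q_j=2w_j+L^{-5}$ for $j>J$. Define $A_j$, $\gamma_j$ and $\Pi$ by
\[
2(A_0+\dots+A_j)=t_j^2-q_j,\qquad\gamma_j=\Big(1+\frac{2uA_j}{w_j}\Big)^{-1/2},\qquad\Pi=\sum_j\frac{w_j}{\gamma_j}.
\]
Layer $j$ will have length about $w_j$ and will be grown on a set of pairs of measure $A_j$.

Write $\Delta_j=q_j-q_{j-1}$, with $q_{-1}=0$. Then $A_j/w_j=\bar t_j-\Delta_j/(2w_j)$. We have $A_0=\xi^2/6$, $\Delta_j=q'w_j$ for $1\le j\le J$, and $\Delta_j=O(\eps w_j)$ for $j>J$. In particular,
\begin{equation}\label{Aw}
L^{-12}\le A_j/w_j\le2 .
\end{equation}

\begin{lemma}\label{prof}
Uniformly in $u$, we have $\Pi\sim I(u)$ and
\[
\alpha^*(u):=\frac1\Pi\sum_jw_j(\gamma_j^{-1}-\gamma_j)\sim\alpha(u).
\]
Moreover, for large $L$,
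\begin{equation}\label{Pi}
\Pi+\frac u2\,g(\bar t_{J^*})\,q_{J^*}\ge I(u)-(1+O(\eps))\frac{v(\sigma-1)^3}{2uK^2}.
\end{equation}
\end{lemma}
\begin{proof}
The functions $f$ and $f-g$ are increasing. On $[0,2]$ they are bounded by a constant times their integrals over $[0,1]$. For $1\le j\le J$ we have $\gamma_j=g(\bar t_j-q'/2)$, and the other intervals have total length $o(1)$. So the first two claims are estimates of Riemann sums.

Since $\sqrt{1+x}\ge1+x/2-x^2/2$ for $x\ge-1$,
\[
\frac{w_j}{\gamma_j}\ge w_jf(\bar t_j)-\frac u2g(\bar t_j)\Delta_j-\frac{\omega(\bar t_j)\Delta_j^2}{2w_j}.
\]
By concavity, $\sum w_jf(\bar t_j)\ge I(u)$. Summation by parts shows that the left side of \eqref{Pi} is at least
\[
I(u)-\frac12\sum_{j<J^*}q_j\int_{\bar t_j}^{\bar t_{j+1}}\omega-\frac12\sum_j\frac{\omega(\bar t_j)\Delta_j^2}{w_j}.
\]
We estimate the two sums in three ranges. The terms with $j=0$ are
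\[
O(\omega(t_0/2)t_0^3)=O\big(\omega(1)\min(\sigma^3t_0^3,t_0^{3/2})\big)=O(\omega(1)L^{-3}),
\]
by \eqref{om} and \eqref{t0}. For $1\le j\le J$ we use $\int_{t_0}^1\omega=O(\omega(1)L)$. These terms of the second sum add up to $O(\omega(1)L^{-3})$, and those of the first to at most
\[
\int_{t_0}^1(v\rho^2+O(\eta))\,\omega\le\frac{v(\sigma-1)^3}{uK^2}+O(\omega(1)L^{-3}).
\]
The terms with $j>J$ contribute $O(\omega(1)L^{-4})$ to the first sum and $O(\eps\,\omega(1)K^{-2})$ to the second. Since $\omega(1)\asymp(\sigma-1)^3/u$, this proves \eqref{Pi}.
\end{proof}

The function $\alpha^*$ is continuous, and $\alpha^*(u)\le u$. If $\alpha^*(\ell^2)\ge(1+3\eta)k/\ell$, choose $u\le\ell^2$ with $\alpha^*(u)=(1+3\eta)k/\ell$. Otherwise take $u=\ell^2$, and call this the \emph{extreme case}. There $1-\alpha^*(u)\le\max\gamma_j^2\le L^{12}/\ell^2$, so $k\ge(1-4\eta)\ell$. In both cases put $\zeta=2(1-\eta)\ell/\Pi$. The pair $(u,\zeta)$ is tuned.

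\subsection{The process}
Choose $\gamma_{\rm root}$ such that its $\theta$ equals $\zeta+1/\xi$. We condition on the following event $\mathcal R$.
\begin{itemize}
\item If $k\le\ell/2$: the root component has length in $[\xi,2\xi]$. By \eqref{bessel}, $\Prob(\mathcal R)\asymp(\zeta\xi)^{-1/2}$.
\item If $k>\ell/2$: the root component has two leaves and length at most $2\xi$, and both leaf edges have length at least $\xi/2$. Here $\zeta\gamma_{\rm root}\Prob(\mathcal R)=\Omega(z^2\xi^3e^{-2\zeta\xi})$.
\end{itemize}
In both cases,
\begin{equation}\label{root}
\zeta\gamma_{\rm root}\Prob(\mathcal R)\ge\sqrt\ell\,e^{-O(M/L^3)}.
\end{equation}

Give the root component the \emph{level} $1/2$, layer $0$ the level $1$, and layer $j$ the level $B(t_j)$ for $1\le j\le J$. In each later round the level doubles. A pair of points is \emph{admissible} for a round if the sum of their levels is at most the level of that round.

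For $j=0,\dots,J^*$, we grow layer $j$ with parameter $\gamma_j$ by exposing a set of admissible allowed pairs of measure $A_j$, chosen in a fixed measurable way. We say that the construction \emph{fails} if there is no such set, and then skip the remaining layers. Afterwards come \emph{free rounds}, which expose all remaining allowed pairs and use the parameter $\gamma_*=g(10)$.

\begin{prop}\label{good}
Given $\mathcal R$, the following holds with probability $1-o(1)$. The construction does not fail and the process stops. The outcome has $k'$ reticulation vertices and $\ell'$ leaves with $(k',\ell')\in\U^-$, its length satisfies $|S-1|\le\eta$, and
\[
H\ge\zeta I_S-(1+O(\eps))\frac{\pi^2M}{2K^2}.
\]
\end{prop}
\begin{proof}
We treat normal networks. For tree-child networks, omit Step 2 and all terms involving comparable pairs. The law of the forest forming layer $j$ does not depend on the exposed set, so we may sample these forests in advance.

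\emph{Step 1: sizes.} Put $r_j=\frac\zeta2(\gamma_j^{-1}-\gamma_j)$. By \eqref{tuned} and \eqref{Aw},
\[
r_j\ge kL^{-O(1)},\qquad\ell L^{-O(1)}\le\zeta/\gamma_j=O(\ell).
\]
The number of components in layer $j$ is Poisson with mean $\zeta u\gamma_jA_j=r_jw_j$. By \eqref{bd}, the length $w_j'$ of the layer has mean $w_j$ and variance at most $L^{O(1)}/M$. Its number of leaves minus $\zeta w_j'/(2\gamma_j)$ has mean $0$ and variance $O(\ell)$, being a compensated counting process.

By Chebyshev's inequality, with probability $1-o(1)$ we have $|w_j'-w_j|\le M^{-1/3}$ for all $j$, and the layers contain $(1-\eta+o(\eta))\ell$ leaves and $(1-\eta+o(\eta))\alpha^*(u)\ell$ components. If $k\le\ell/2$, the root component has mean length $O(\sqrt{\xi/\zeta})$ before conditioning. So given $\mathcal R$, it has $O(\ell\xi)$ leaves on average.

\emph{Step 2: ancestors.} Put $h=M^{\eps/2}/k$. Let the \emph{core} consist of the points having a descendant at distance $h$ in their own component. If $k>\ell/2$, add the whole root component to it. By the Markov property, the mean length of the core of a component is at most $2\gamma/(\zeta h)$ times its mean length. Hence, with probability $1-o(1)$, the core of the root component and the layers has length at most
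\[
M^{-\eps/3}k/\ell\quad\text{if }k\le\ell/2,\qquad 3\xi\quad\text{if }k>\ell/2 .
\]
For the conditioned root component we have divided by $\Prob(\mathcal R)$, as in Step 1.

By induction, the ancestors of a point of level $b$ are covered by at most $4b-1$ directed paths, each inside one component. Each path has length at most $h$ outside the core. So
\begin{equation}\label{anc}
|\Anc(x)|\le|\text{core}|+4bh .
\end{equation}
The level $b^*$ of the last layer is at most $M^{1-\eps}L^{O(1)}$, whence $b^*h\le M^{-\eps/3}k/\ell$. Thus the comparable pairs among the layers have measure $O(\xi)$.

\emph{Step 3: there are enough pairs.} The allowed pairs in the root component have measure at least $\xi^2/4>A_0$. For $k\le\ell/2$ this follows from \eqref{anc}.

Let $1\le j\le J$, and identify layer $i$ with $[t_{i-1},t_i]$ for the moment. A point $s$ then has level at most $B(s+\eta)$. Since $\log B$ is concave, $B(t_j-y\rho(t_j))\le e^{-y}B(t_j)$. The region $\{y,y'>0:e^{-y}+e^{-y'}>1\}$ has area $v$. So the ordered admissible pairs in $[0,t_j-\eta]^2$, which all lie in earlier layers, have measure at least
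\[
(t_j-\eta)^2-v\rho(t_j)^2\ge t_j^2-q_j+L^{-5}.
\]
For $j>J$, all pairs in earlier layers are admissible, and $t_{j-1}^2\ge t_j^2-q_j+L^{-5}$.

Passing to the true lengths and removing the comparable pairs costs $O(J^*M^{-1/3}+\xi)=o(L^{-5})$. What remains is at least $t_j^2-q_j=2(A_0+\dots+A_j)$. So the construction does not fail.

\emph{Step 4: free rounds.} The first free round exposes pairs of measure $O(L^{-5})$. A unit measure of pairs produces mean length $2u\gamma_*^2/(1-\gamma_*^2)=1/10$. Stop the process if its length exceeds $2$. Then the $i$-th free round has mean length $O(5^{-i}L^{-5})$. Its mean numbers of components and leaves, and its mean core length, are this quantity times $O(k)$, $O(\ell)$ and $O(1/(\ell h))$. Its level is $2^ib^*$.

By Markov's inequality, with probability $1-o(1)$ the process ends by itself, and the free rounds add length $o(\eta)$, $o(\eta k)$ components and $o(\eta\ell)$ leaves. Moreover, their core has length at most $M^{-\eps/3}k/\ell$, and the integral of the level over them is at most $b^*$. By \eqref{anc}, $W=O(\xi k/\ell)$.

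Now $\ell'=(1-\eta+o(\eta))\ell$. Outside the extreme case, $k'=(1+2\eta+o(\eta))k$. In the extreme case, the mean number of splits outside the root component is $O(L^6/\ell)$, so $k'=\ell'-2$ with probability $1-o(1)$. Thus $(k',\ell')\in\U^-$.

\emph{Step 5: the exponent.} All parameters used have $\theta=\zeta+O(M)$, by \eqref{tuned} and \eqref{Aw}. Also
\[
\tfrac\zeta2(\gamma_j^{-1}+\gamma_j)w_j+\zeta u\gamma_jA_j=\zeta w_j/\gamma_j .
\]
The free rounds expose pairs of total measure $(S^2-1+q_{J^*})/2-W$. The lengths of the root component and the free rounds, together with $\sum|w_j'-w_j|$, add up to $o(\eta)$. Therefore
\[
H=\zeta\Pi+\zeta(S-1)+\frac{\zeta u\gamma_*}2(S^2-1+q_{J^*})+O(\eta M).
\]
For $1/2\le t\le2$, both $\zeta(f(t)-1-u\gamma_*t)$ and $\zeta u(g(t)-\gamma_*)$ are $O(M)$. Indeed, they are $O(\zeta u^2)$ if $u\le1$ and $O(\zeta\sigma)$ if $u>1$. Hence
\[
H=\zeta\Big(\Pi+\frac u2g(\bar t_{J^*})q_{J^*}\Big)+\zeta(I_S-I(u))+O(\eta M).
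\]
The claim follows from \eqref{Pi} and \eqref{tuned}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By Lemma~\ref{dens}, Proposition~\ref{good} and \eqref{root},
\[
\sum_{\U^-}p(k',\ell')\int_{1-\eta}^{1+\eta}c_{k',\ell'}(S)\,dS\ge\sqrt\ell\,\exp\Big(-(1+O(\eps))\frac{\pi^2M}{2K^2}\Big).
\]
Lemma~\ref{mass}(a) and Lemma~\ref{reg} give $\log p(k,\ell)\ge-(1+O(\eps))\pi^2M/(2K^2)$. Letting $\eps\to0$ proves both lower bounds for $M\to\infty$.

It remains to consider $k\le C\sqrt\ell$ for a constant $C$. By the third inequality in \eqref{moves} we have $p(k,\ell)>0$, so we may assume that $\ell$ is large. Since $p(0,\ell)=1$, \eqref{steps} gives $p(k,\ell)=O(1)$. By the case already proved, $p(\lceil C'\sqrt\ell\rceil,\ell)$ is bounded away from zero if $C'>C$ is a sufficiently large constant. By \eqref{steps}, so is $p(k,\ell)$.
\end{proof}

\section{Counting All Normal Networks}\label{all}

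\begin{proof}[Proof of Theorem~\ref{total}]
Put $r=\ell-k\ge2$. The minimum in $G_{k,\ell}$ lies between $(8/9)^\ell$ and its value $(8/9)^\ell(3/2)^r$ at $\tau=1$. Hence
\[
G_{\ell-r,\ell}\le\frac{(3\ell)!}{\ell!}\Big(\frac49\Big)^\ell\,\frac{2(3/2)^r}{(r-1)!},
\]
and for $r=2$ the two sides differ by a factor $\ell^{O(1)}$. By Stirling's formula, the first two factors multiply to $\Theta((12/e^2)^\ell\ell^{2\ell})$. By Theorem~\ref{main}, the terms with $r\ge\ell/\log\ell$ are exponentially smaller than the term $r=2$. For the other terms $M\sim\ell$ uniformly, and the first formula follows.

A network with $\ell$ leaves and $k$ reticulation vertices has $n=2\ell+2k-1$ vertices. A tree-child network has no nontrivial automorphism fixing its leaves \cite{MSW}. So there are $n!\,\tilde N_{k,\ell}/\ell!$ vertex-labeled normal networks with these parameters. With $\nu=(n+1)/4$ we have $\ell=\nu+r/2$ and $k=\nu-r/2$. For an absolute constant $C$,
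\[
\frac{n!}{\ell!}G_{k,\ell}\le n!\,\frac{\Gamma(3\nu+1)}{\Gamma(\nu+1)^2}\Big(\frac49\Big)^\nu\,\frac{(C\sqrt n)^r}{(r-1)!},
\]
where $\Gamma$ is now the gamma function. For the value $r\in\{2,3\}$ of the right parity, the two sides differ by a factor $n^{O(1)}$. The factors not involving $r$ multiply to $(3/e^5)^{n/4}n^{5n/4+O(1)}$. The last factor sums to $e^{O(\sqrt n)}$, and the terms with $r\ge n/\log n$ are exponentially small. For the other terms $M\sim n/4$, which gives the second formula.
\end{proof}

\section{Conclusion}\label{con}

We have found the number of normal networks for every number of reticulation vertices, up to a factor $\exp(o(M/\log^2M))$, and the total number up to a factor $\exp(o(\ell/\log^2\ell))$. These are not asymptotic equivalents. For $k=o(\sqrt\ell)$, the result \eqref{old} of \cite{YZ} is more precise than ours.

Two questions remain. First, for $k\sim x\sqrt\ell$ we have shown that the proportion of normal networks among tree-child networks stays bounded away from zero, but not that it converges. Second, we do not know the next term in the exponent of Theorem~\ref{total}.

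\end{document}
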